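\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}

\title[Ergodic properties of matrix equilibrium states]{Short proofs of the ergodic properties of matrix equilibrium states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An irreducible tuple of real matrices and a parameter $s>0$ determine a unique equilibrium state on the full shift. I.~D.~Morris gave a sufficient condition for this measure to be mixing, and determined when it has zero entropy, when its Lyapunov exponents coincide, and when it is a Bernoulli measure. We give short proofs of these results, with no additional hypotheses. Both mixing and the description of zero entropy follow from the finiteness of the tail $\sigma$-algebra. The rigidity statements follow from a maximum principle and a dimension count.
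\end{abstract}

\maketitle

\section{Introduction}

Fix $M\geq 2$, let $\sigma$ be the shift on $\Sigma_M:=\{1,\ldots,M\}^{\mathbb N}$, and write $\mathcal M_\sigma$ for the set of $\sigma$-invariant Borel probability measures and $h(\nu)$ for the entropy of $\nu\in\mathcal M_\sigma$. A word $w=w_1\cdots w_n$ has length $|w|=n$ and determines the cylinder $[w]$ of sequences which begin with $w$. Given a tuple $\mathsf A=(A_1,\ldots,A_M)$ of real $d\times d$ matrices we put $A_w:=A_{w_n}\cdots A_{w_1}$. These products form a semigroup $\mathcal S(\mathsf A)$; the empty word is assigned the identity matrix. We call $\mathsf A$ \emph{irreducible} if no nonzero proper subspace of $\mathbb R^d$ is mapped into itself by every $A_i$, and \emph{strongly irreducible} if the same is true of finite unions of such subspaces. We always assume that some $A_i$ is nonzero, which for irreducible $\mathsf A$ is automatic when $d\geq2$.

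Let $\|\cdot\|$ denote the Euclidean norm and its operator norm, $\rho$ the spectral radius, and $\alpha_1\geq\cdots\geq\alpha_d$ the singular values. The \emph{Lyapunov exponents} of $\nu\in\mathcal M_\sigma$ and the \emph{pressure} at $s>0$ are
\begin{align*}
\lambda_j(\mathsf A,\nu)&:=\lim_{n\to\infty}\frac1n\int\log\alpha_j(A_{x_1\cdots x_n})\,d\nu(x),\\
P(\mathsf A,s)&:=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\|A_w\|^s .
\end{align*}
An \emph{equilibrium state} of $(\mathsf A,s)$ is a measure which maximises $h(\nu)+s\lambda_1(\mathsf A,\nu)$ over $\mathcal M_\sigma$. The subject rests on the following result \cite{FeKa11}.

\begin{theorem}[Feng--K\"aenm\"aki]\label{th:FK}
Let $\mathsf A$ be irreducible and $s>0$. Then $P:=P(\mathsf A,s)$ is finite and $(\mathsf A,s)$ has exactly one equilibrium state $\mu$. This measure is ergodic, it satisfies $h(\mu)+s\lambda_1(\mathsf A,\mu)=P$, and there is $C\geq1$ such that for all words $w$
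\begin{equation}\label{eq:Gibbs}
C^{-1}\mu([w])\leq e^{-|w|P}\|A_w\|^s\leq C\mu([w]).
\end{equation}
\end{theorem}

In particular $\mu([w])>0$ if and only if $A_w\neq0$. The finer properties of $\mu$ were investigated by Morris \cite{Mo18}, whose main theorem is the following.

\begin{theorem}[{\cite[Theorem 4]{Mo18}}]\label{th:main}
Let $M,d\geq2$, let $\mathsf A$ be an irreducible tuple of nonzero matrices, and let $\mu$ be the equilibrium state of $(\mathsf A,s)$, where $s>0$.
\begin{enumerate}[(i)]
\item For strongly irreducible $\mathsf A$, the measure $\mu$ is mixing and $h(\mu)>0$.
\item If all the $A_i$ are invertible, then $\mu$ has full support and $h(\mu)>0$.
\item If some element of $\mathcal S(\mathsf A)$ has two eigenvalues of different moduli, then $\lambda_1(\mathsf A,\mu)>\lambda_d(\mathsf A,\mu)$.
\item Under the hypotheses of both (ii) and (iii), $\mu$ is not a Bernoulli measure, and it differs from the equilibrium state of $(\mathsf A,t)$ whenever $t\neq s$.
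\end{enumerate}
\end{theorem}

The purpose of this article is to give a short proof of Theorem \ref{th:main}, and of the sharper results \cite[Theorems 5, 7, 11, 13 and 14]{Mo18} which lie behind it. The latter appear below as Theorems \ref{th:mix}, \ref{th:entropy}, \ref{th:mult}, \ref{th:lyap} and \ref{th:indep}. We use only Theorem \ref{th:FK} and textbook facts.

In \cite{Mo18} mixing is obtained by an argument of Ornstein \cite{Or72}, which first excludes eigenfunctions and then considers self-joinings. The zero-entropy theorem is the longest step. It passes through $p$-radii, Kronecker powers, the Berger--Wang formula \cite{BeWa92}, the construction of an extremal inner product, and a finiteness theorem of Lagarias and Wang \cite{LaWa95}. We replace both arguments by one observation, Lemma \ref{le:tail}: a tail set of positive measure has measure at least $C^{-3}$. Total ergodicity then makes the tail trivial, while zero entropy makes every cylinder a tail set.

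The remaining results are proved in \cite{Mo18} using an ergodic form of the Berger--Wang formula \cite{Mo12} and a theorem of Protasov and Voynov \cite[Theorem 2]{PrVo17}. The proof of that theorem in turn uses Barabanov norms and a structure theorem of Omladi\v c and Radjavi \cite{OmRa97}. We do not need the first of these results, and we prove the required case of the second directly in Lemma \ref{le:rigid}.

Finiteness of the tail under a bound on dependence is a classical phenomenon for stationary sequences, going back at least to Berbee \cite{Be79}; see the survey \cite{Br05}. Our contribution here is to use it in place of the joint spectral radius theory. Other borrowed ideas are identified where they occur. Subsequent work has characterised mixing \cite{Mo19}, established stronger mixing properties under various hypotheses \cite{CaPa,Mo21,Pi20}, and extended the rigidity of Bernoulli equilibrium states to more general potentials \cite{MoSe}. We do not use or reprove those results.

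The next three sections treat mixing, entropy and rigidity, and Theorem \ref{th:main} is deduced in \S\ref{se:main}. Throughout, $\mathsf A$ is irreducible, $s>0$, and $\mu$, $P$, $C$ are as in Theorem \ref{th:FK}. We write $a_w\asymp b_w$ if each side is at most a constant multiple of the other, uniformly in the word $w$. By the monotone class theorem, an inequality between two finite measures which holds on cylinders holds on all Borel sets.

\section{Mixing}

Recall that $\mu$ is \emph{totally ergodic} if it is ergodic for $\sigma^n$ for every $n\geq 1$.

\begin{theorem}\label{th:mix}
\begin{enumerate}[(i)]
\item If the tuple $(A_w)_{|w|=n}$ is irreducible for every $n\geq1$, then $\mu$ is totally ergodic.
\item Total ergodicity of $\mu$ implies that $\mu$ is mixing.
\end{enumerate}
\end{theorem}

Call a Borel set $Y$ a \emph{tail set} if for every $n\geq1$ it agrees, up to a $\mu$-null set, with $\sigma^{-n}Y_n$ for some Borel set $Y_n$. The tail sets form a $\sigma$-algebra, which is preserved by $\sigma^{-1}$.

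\begin{lemma}\label{le:tail}
Every tail set has measure either $0$ or at least $C^{-3}$. In particular, up to null sets there are only finitely many tail sets.
\end{lemma}

\begin{proof}
By \eqref{eq:Gibbs} and submultiplicativity of the norm, $\mu([uv])\leq C^3\mu([u])\mu([v])$ for all words $u,v$. Hence $\mu([u]\cap\sigma^{-|u|}E)\leq C^3\mu([u])\mu(E)$ for every Borel set $E$. If $Y$ is a tail set, the choice $E=Y_{|u|}$ gives
\[\mu(X\cap Y)\leq C^3\mu(X)\mu(Y)\]
for every cylinder $X=[u]$, and so for every Borel set $X$. Now take $X=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mix}]
(i). We recode as in \cite{Mo18}. Identify $(\Sigma_M,\sigma^n)$ with the full shift on the words of length $n$, and replace $\mathsf A$ by $(A_w)_{|w|=n}$. This multiplies entropy, top Lyapunov exponent and pressure by $n$. Thus $\mu$ is the equilibrium state of the new irreducible tuple, and it is ergodic for $\sigma^n$ by Theorem \ref{th:FK}.

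(ii). Let $Y$ be a tail set. By Lemma \ref{le:tail} there are $a<b$ with $\sigma^{-a}Y=\sigma^{-b}Y$ up to a null set, so $\mu(Y)\in\{0,1\}$ by ergodicity of $\sigma^{b-a}$. The decreasing closed subspaces $\{f\circ\sigma^n: f\in L^2(\mu)\}$ therefore intersect in the constants. Their orthogonal projections $\pi_n$ consequently satisfy $\pi_n1_X\to\mu(X)$ in $L^2(\mu)$, and for all Borel sets $X,E$
\[\mu(X\cap\sigma^{-n}E)=\langle\pi_n1_X,1_E\circ\sigma^n\rangle\longrightarrow\mu(X)\mu(E).\qedhere\]
\end{proof}

\section{Equilibrium states with zero entropy}

The same lemma shows that zero entropy forces periodicity.

\begin{theorem}\label{th:entropy}
The following are equivalent:
\begin{enumerate}[(i)]
\item $h(\mu)=0$.
\item The support of $\mu$ is a periodic orbit.
\item We have $d=nr$ for some $n,r\geq1$, and there are symbols $\omega_j$ and $r$-dimensional subspaces $R_j$, indexed by $j\in\mathbb Z/n\mathbb Z$, such that
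\[\mathbb R^d=\bigoplus_jR_j,\qquad A_{\omega_j}R_j=R_{j+1},\qquad A_iR_j=\{0\}\quad\text{for }i\neq\omega_j.\]
The words $c_j:=\omega_j\cdots\omega_{j+n-1}$ are exactly the words $w$ of length $n$ with $A_w\neq0$, and $A_{c_j}$ restricts to a bijection of $R_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Note also that (ii) holds as soon as the number of cylinders of length $m$ with positive measure is bounded independently of $m$: the support is then finite, and $\mu$ is ergodic.

(i)$\implies$(ii). The entropy $h(\mu)$ is the conditional entropy of $x_1$ given $x_2,x_3,\ldots$ (see \cite[Chapter 4]{Wa82}). If it vanishes, then $x_1$, and hence $x$, is almost everywhere a measurable function of $\sigma x$. By iteration every Borel set is a tail set. By Lemma \ref{le:tail}, at most $C^3$ cylinders of any given length have positive measure.

(iii)$\implies$(ii). We have $A_wR_j=\{0\}$ unless $w$ is an initial segment of $\omega_j\omega_{j+1}\cdots$. So at most $n$ words of any given length have $A_w\neq0$, that is, $\mu([w])>0$.

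(ii)$\implies$(iii). Let the support be the orbit of a point $\omega$ of least period $n$. It consists of the $n$ distinct points $c_jc_jc_j\cdots$, so the words $c_j$ are distinct. By \eqref{eq:Gibbs}, $A_w\neq0$ precisely when one of these points begins with $w$. This identifies the nonzero products of length $n$. It also gives the first two of the following identities for $\Pi_j:=A_{c_j}$, the third being immediate from the definition:
\[A_i\Pi_j=0\quad(i\neq\omega_j),\qquad \Pi_k\Pi_j=0\quad(k\neq j),\qquad A_{\omega_j}\Pi_j=\Pi_{j+1}A_{\omega_j}.\]
Put $R_j:=\Pi_j\mathbb R^d\neq\{0\}$. Then $A_iR_j=\{0\}$ for $i\neq\omega_j$ and $A_{\omega_j}R_j\subseteq R_{j+1}$, so $\sum_jR_j=\mathbb R^d$ by irreducibility. Applying $\Pi_k$ to this equation gives $\Pi_kR_k=R_k$. Thus $\Pi_k$ is bijective on $R_k$ and vanishes on the other $R_j$, and so the sum is direct. Finally $A_{\omega_j}$, the rightmost factor of $\Pi_j$, is injective on $R_j$. Hence $\dim R_j\leq\dim R_{j+1}$ all around the cycle, so these dimensions are equal and $A_{\omega_j}R_j=R_{j+1}$.
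\end{proof}

\section{Bernoulli measures and Lyapunov exponents}

For nonnegative numbers $p_1,\ldots,p_M$ write $p_w:=p_{w_1}\cdots p_{w_n}$. If $\sum_ip_i=1$, the \emph{Bernoulli measure} with weights $p_i$ is the measure which gives mass $p_w$ to each cylinder $[w]$. We begin with the general criterion for $\mu$ to be of this form, although it is not needed for Theorem \ref{th:main}.

\begin{theorem}\label{th:mult}
The measure $\mu$ is Bernoulli if and only if $\rho(XY)=\rho(X)\rho(Y)$ for all $X,Y\in\mathcal S(\mathsf A)$.
\end{theorem}

\begin{proof}
Suppose that $\mu([w])=p_w$ for all $w$. Apply \eqref{eq:Gibbs} to the $k$-fold repetition of $w$, take $k$th roots and let $k\to\infty$. The result is $\rho(A_w)^s=e^{|w|P}p_w$, which is multiplicative in $w$.

For the converse we use the classical device of bounding matrices by traces. Let $\mathcal A$ be the unital algebra generated by the $A_i$, and let $X\in\mathcal A$ be nonzero. Choose $v$ with $Xv\neq0$. By irreducibility $YXv=v$ for some $Y\in\mathcal A$. Then $YX$ is not nilpotent, so $\tr((YX)^k)\neq0$ for some $k\geq1$. Thus the form $\tr(YX)$ is nondegenerate on $\mathcal A$. If $Y_1,\ldots,Y_m$ is a basis of $\mathcal A$ chosen from $\mathcal S(\mathsf A)\cup\{\mathrm{Id}\}$, it follows that $X\mapsto\max_k|\tr(Y_kX)|$ is a norm on $\mathcal A$. When $\rho$ is multiplicative we therefore have, for some constant $c$,
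\[\rho(A_w)\leq\|A_w\|\leq c\max_k|\tr(Y_kA_w)|\leq cd\max_k\rho(Y_k)\,\rho(A_w).\]
By \eqref{eq:Gibbs}, $\mu([w])\asymp p_w$ with $p_i:=e^{-P}\rho(A_i)^s$. Summing over the words of length $n$ and letting $n\to\infty$ gives $\sum_ip_i=1$. So $\mu$ is absolutely continuous with respect to the ergodic Bernoulli measure with weights $p_i$, and the two coincide.
\end{proof}

For invertible matrices much more can be said.

\begin{theorem}\label{th:lyap}
If every $A_i$ is nonzero, then the following are equivalent:
\begin{enumerate}[(i)]
\item All the $A_i$ are invertible and $\mu$ is a Bernoulli measure with full support.
\item $\lambda_1(\mathsf A,\mu)=\cdots=\lambda_d(\mathsf A,\mu)$.
\item For some $G\in GL_d(\mathbb R)$, each $G^{-1}A_iG$ is a positive multiple of an orthogonal matrix. (The multiple is necessarily $|\det A_i|^{1/d}$.)
\end{enumerate}
\end{theorem}

The proof depends on the following lemma, which is a form of \cite[Theorem 2]{PrVo17}.

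\begin{lemma}\label{le:rigid}
Let $(B_1,\ldots,B_M)$ be an irreducible tuple of invertible matrices with $\|B_w\|\asymp1$. Then there is $G\in GL_d(\mathbb R)$ such that $G^{-1}B_iG\in O(d)$ for all $i$.
\end{lemma}

\begin{proof}
Define $L(Q):=\frac1M\sum_iB_i^TQB_i$. The matrices $L^n(\mathrm{Id})=M^{-n}\sum_{|w|=n}B_w^TB_w$ are positive semidefinite, with traces bounded away from $0$ and $\infty$. A limit point $Q$ of their Ces\`aro averages is therefore nonzero, positive semidefinite and fixed by $L$. The equation $L(Q)=Q$ shows that each $B_i$ preserves $\ker Q$, so $Q$ is positive definite. After a change of basis $Q=\mathrm{Id}$, which means that
\begin{equation}\label{eq:mean}
\|v\|^2=\frac1M\sum_{i=1}^M\|B_iv\|^2\qquad(v\in\mathbb R^d).
\end{equation}

Fix $v\neq0$. The closure of $\{B_wv: |w|\geq0\}$ is compact and is mapped into itself by each $B_i$. Let $Z$ be the set of its points of greatest norm. For $z\in Z$ we have $\|B_iz\|\leq\|z\|$ for all $i$, and \eqref{eq:mean} forces equality. So $B_iZ\subseteq Z$, and $Z$ spans $\mathbb R^d$ by irreducibility.

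Let $V$ be the linear span of the matrices $zz^T$ with $z\in Z$, and put $\Phi_i(X):=B_iXB_i^T$. Since $\Phi_i(zz^T)=(B_iz)(B_iz)^T$, the map $\Phi_i$ sends $V$ into itself and preserves the trace on $V$. It is injective, so it maps $V$ \emph{onto} itself. Hence it permutes the compact convex set
\[\mathcal K:=\{X\in V: X\text{ is positive semidefinite and }\tr X=1\}.\]
As $Z$ spans $\mathbb R^d$, this set contains a positive definite matrix. By strict concavity of $\log\det$, the determinant attains its maximum on $\mathcal K$ at a unique point $H$, which is positive definite. The bijection $\Phi_i$ of $\mathcal K$ multiplies all determinants by the same positive constant, so it fixes $H$. Thus $B_iHB_i^T=H$, that is, $H^{-1/2}B_iH^{1/2}\in O(d)$.
\end{proof}

The ingredients of this proof have precedents in \cite{PrVo17}. The norm \eqref{eq:mean} and an orbit lying on its sphere occur in Theorem 3 there, where the orbit is found by comparing $p$-radii. Tensor squares are used in \S7 of that paper, and our last step is a version of the usual John ellipsoid argument. It is the surjectivity of $\Phi_i$ on $V$ which allows us to dispense with the structure theory of \cite{OmRa97}.

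\begin{proof}[Proof of Theorem \ref{th:lyap}]
(i)$\implies$(iii). If $\mu$ has weights $p_i>0$, then by \eqref{eq:Gibbs} the matrices $B_i:=(e^Pp_i)^{-1/s}A_i$ satisfy $\|B_w\|\asymp1$. Apply Lemma \ref{le:rigid}.

(iii)$\implies$(ii). In this case $\alpha_1(A_w)\asymp\alpha_d(A_w)$.

(ii)$\implies$(i). As in \cite{Mo18}, we compare the norm with the determinant. Put $q_i:=|\det A_i|^{s/d}$. The product of the singular values is the modulus of the determinant, so for every $\nu\in\mathcal M_\sigma$
\[s\lambda_1(\mathsf A,\nu)\geq\frac sd\sum_{j=1}^d\lambda_j(\mathsf A,\nu)=\sum_{i=1}^M\nu([i])\log q_i,\]
and by (ii) equality holds for $\nu=\mu$. Since $\lambda_1(\mathsf A,\mu)$ is finite and every $\mu([i])$ is positive, every $q_i$ is positive and every $A_i$ is invertible. Let $\nu$ be the Bernoulli measure with weights $q_i/q$, where $q:=\sum_iq_i$. Using $h(\mu)\leq-\sum_i\mu([i])\log\mu([i])$ and Jensen's inequality,
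\[P\leq\sum_i\mu([i])\log\frac{q_i}{\mu([i])}\leq\log q=h(\nu)+\sum_i\nu([i])\log q_i\leq h(\nu)+s\lambda_1(\mathsf A,\nu).\]
By uniqueness of the equilibrium state, $\mu=\nu$.
\end{proof}

Lemma \ref{le:rigid} also settles the dependence on the parameter.

\begin{theorem}\label{th:indep}
If every $A_i$ is invertible, then the following are equivalent:
\begin{enumerate}[(i)]
\item The equilibrium state of $(\mathsf A,t)$ does not depend on $t>0$.
\item Two distinct positive parameters have the same equilibrium state.
\item For some $t>0$ the equilibrium state of $(\mathsf A,t)$ is the measure of maximal entropy.
\item There are $\lambda\in\mathbb R$ and $G\in GL_d(\mathbb R)$ with $e^{-\lambda}G^{-1}A_iG\in O(d)$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (iv) we have $\lambda_1(\mathsf A,\nu)=\lambda$ for all $\nu\in\mathcal M_\sigma$. Every equilibrium state is then the measure of maximal entropy, which gives (i), (ii) and (iii). Clearly (i) implies (ii). If (ii) holds for the parameters $t_1\neq t_2$, or if (iii) holds, then \eqref{eq:Gibbs} gives respectively
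\[\|A_w\|^{t_1-t_2}\asymp e^{|w|(P(\mathsf A,t_1)-P(\mathsf A,t_2))}\qquad\text{or}\qquad\|A_w\|^t\asymp M^{-|w|}e^{|w|P(\mathsf A,t)}.\]
In either case $\|A_w\|\asymp e^{\lambda|w|}$ for some $\lambda$, and Lemma \ref{le:rigid} applied to the matrices $e^{-\lambda}A_i$ gives (iv).
\end{proof}

\section{Proof of the main theorem}\label{se:main}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i). If a nonzero proper subspace $U$ were preserved by all products of some length $n$, then $\bigcup_{0\leq|w|<n}A_wU$ would be preserved by every $A_i$, contrary to strong irreducibility. So $\mu$ is mixing by Theorem \ref{th:mix}. If $h(\mu)=0$, then the union of the spaces $R_j$ of Theorem \ref{th:entropy} is preserved by every $A_i$, which forces $n=1$. But then $A_i=0$ for $i\neq\omega_1$, contrary to hypothesis.

(ii). No product $A_w$ vanishes, so $\mu$ has full support by \eqref{eq:Gibbs}. Hence $h(\mu)>0$ by Theorem \ref{th:entropy}.

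(iii) and (iv). All eigenvalues of a multiple of an orthogonal matrix have the same modulus, so under the hypothesis of (iii) condition (iii) of Theorem \ref{th:lyap} fails. By that theorem the Lyapunov exponents are not all equal. If moreover the $A_i$ are invertible, then $\mu$ has full support, and the same theorem shows that it is not Bernoulli. Condition (iv) of Theorem \ref{th:indep} also fails, so distinct parameters have distinct equilibrium states.
\end{proof}

\end{document}
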